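\documentclass{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{Def}[subsubsection]{Definition}
\newtheorem{Thm}[subsubsection]{Theorem}
\newtheorem{Lem}[subsubsection]{Lemma}
\newtheorem{Prop}[subsubsection]{Proposition}
\newtheorem{Cor}[subsubsection]{Corollary}
\newtheorem{mainThm}{Theorem}
\theoremstyle{remark}
\newtheorem{Rem}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\qp}{\mathbb{Q}_p}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\spa}{\operatorname{Spa}}
\newcommand{\spd}{\operatorname{Spd}}
\newcommand{\sHom}{\mathscr{H}\!\mathit{om}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\gla}{\gamma\text{-}\mathrm{la}}
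\newcommand{\Ola}{\cO^{\gla}_{\Lambda/Y}}
\newcommand{\Dla}{\cD^{\gla}_{\Lambda/Y}}
\newcommand{\Hc}{H^0_{\mathrm{cond}}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\sotimes}{\otimes^{\blacksquare}}
\newcommand{\cotimes}{\mathbin{\widehat{\otimes}}}

\title{$p$-adic Fourier theory in families via exponential polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Graham, van Hoften and Howe that the Fourier transforms of a $\zp$-local system with an analyticity condition are isomorphisms of solid Hopf algebras over any small v-stack. The character group is a union of Kummer covers of polydiscs, on which characters times monomials in the logarithm form a Banach basis. The universal character is diagonal in this basis, and Taylor's formula inverts both transforms. Amice's theorem is not used, and comes out as a special case.
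\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
On the real line, the Fourier transform of the distribution $f\mapsto f^{(k)}(a)$ is the exponential polynomial $(i\xi)^ke^{ia\xi}$. The same computation makes sense on $\zp$, where the characters are the maps $x\mapsto z^x$ with $|z-1|<1$, and there it gives $z^a(\log z)^k$. Since the work of Amice \cite{Amice}, however, $p$-adic Fourier theory has usually been built on the powers of $z-1$ and the binomial polynomials.

Amice's theorem was extended by Schneider--Teitelbaum \cite{ST} to the ring of integers of a finite extension of $\qp$, by Kings--Sprang \cite{KS} to general analyticity conditions over a field, and by Graham--van Hoften--Howe \cite{GHH} to families over small v-stacks. In this generality the character group has no coordinate like $z-1$. All three proofs embed it in an open polydisc, apply Amice's theorem there, and use that functions extend from the subgroup to the polydisc.

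In this paper we prove the Fourier isomorphisms of \cite{GHH}, in full, by working with exponential polynomials instead. These exist on every character group, so no embedding is needed. The only $p$-adic estimate involved is the convergence of the exponential series.

\subsection{Character groups over a field}
Let $K$ be a complete non-archimedean extension of $\qp$, with completed algebraic closure $C$ and absolute Galois group $G$. Take a finite free $\zp$-module $\Lambda$ with a continuous $G$-action, a finite dimensional $K$-vector space $V$, and a $G$-equivariant surjection $\gamma:\Lambda\otimes C\to V\otimes C$. A function on $\Lambda$ is \emph{$\gamma$-locally analytic} if it is locally the pullback under $\gamma$ of a convergent power series.

Let $\cO^{\gla}(\Lambda)$ be the condensed $K$-vector space whose value on a profinite set $T$ consists of the $G$-equivariant $\gamma$-locally analytic functions $\Lambda\to C^0(T,C)$. Let $H$ be the group over $\spd K$ of $\gamma$-locally analytic characters of $\Lambda$ (see \S\ref{Sub:Families}), and let $\cO(H)$ be its condensed ring of functions. Denote the condensed duals by $\cD^{\gla}(\Lambda)$ and $\cD(H)$.

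\begin{mainThm}[{\cite[Theorem 1]{GHH}}]\label{Thm:Field}
The Fourier transforms
\[ \cD(H)\to\cO^{\gla}(\Lambda)\quad\text{and}\quad \cD^{\gla}(\Lambda)\to\cO(H) \]
are mutually dual isomorphisms of solid Hopf $K$-algebras, functorial in $(\Lambda,V,\gamma)$.
\end{mainThm}

\subsection{Sketch of proof}\label{Sub:Sketch}
Suppose that $\Lambda=\zp^h$ and $V=K^d$, and that $\gamma$ has integral entries. Each $\lambda\in\Lambda$ gives a function $z^\lambda:\chi\mapsto\chi(\lambda)$ on $H$, and there is a logarithm $\ell:H\to V^*$. The group $H$ is an increasing union of subgroups $H_n$, where $H_n$ is obtained from a polydisc in $V^*$ by extracting $p^n$-th roots of $h$ units. These roots are the values of $\chi$ on the basis of $\Lambda$. So the functions
\[ z^a\ell^\alpha,\qquad a\in\{0,\dots,p^n-1\}^h,\quad\alpha\in\NN^d, \]
suitably scaled, form a Banach basis of $\cO(H_n)$.

The coefficients of a Fourier transform in this basis are, up to nonzero constants, the moments of the distribution on the cosets of $p^n\Lambda$. This gives injectivity. The basis also lets us define a pairing between functions on $H$ and $\gamma$-locally analytic functions $f$ by
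\[ \langle z^a\ell^\alpha,f\rangle=(\partial^\alpha f)(a). \]
By Taylor's formula the pairing does not depend on $n$. The maps $f\mapsto\langle-,f\rangle$ and $g\mapsto\langle g,-\rangle$ are the inverses of the two Fourier transforms.

\begin{Rem}
The closest earlier argument is that of Bannai--Kobayashi \cite[\S\S3--4]{BK}. They construct the inverse of the Schneider--Teitelbaum transform explicitly, by averaging over the torsion points of a Lubin--Tate group, and prove convergence by estimating power sums in the Lubin--Tate coordinate. Here the basis of $\cO(H_n)$ takes the place of both the coordinate and the estimates. Proving injectivity by means of moments goes back to \cite[Proposition 1.4]{ST}. For a proof of Amice's theorem by duality see Colmez--Wang \cite{CW}, and for categorical Cartier dualities for vector bundles and locally analytic lattices see Rodr\'iguez Camargo \cite{RCCartier}.
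\end{Rem}

\begin{Rem}
The basis has well-known relatives. One is the decomposition $\bigoplus_a(1+t)^a\varphi^n(D)$ of a $(\varphi,\Gamma)$-module $D$, see \cite{Colmez}. Another is the theorem of Frommer and Kohlhaase that suitable completions of a distribution algebra are finite free over the closure of the enveloping algebra, see \cite{Kohlhaase}. The exhaustion of $H$ by finite \'etale covers of balls, the neighborhoods $U_n$ of \S\ref{Sub:LA}, and the extension of the universal character by the exponential all appear in \cite[\S\S4.1, 5.2, 6.1]{GHH}. What we add is that these covers have an explicit basis which diagonalizes the universal character, and that this suffices to prove the theorem.
\end{Rem}

\subsection{The theorem in families}\label{Sub:Families}
Let $Y$ be a small v-stack over $\spd\qp$, and let $Y_{\mathrm v}$ be the v-site of affinoid perfectoid spaces over $Y$. For $X\to Y$, we write $\cO_{X/Y}$ for the sheaf $S\mapsto\cO(X\times_YS)$. For an $\cO_Y$-module $F$, we write $F^*=\sHom_{\cO_Y}(F,\cO_Y)$.

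We recall the objects of \cite{GHH}. A \emph{character datum} $\cX=(\Lambda,V,\gamma)$ consists of a finite locally free $\ul{\zp}$-module $\Lambda$, a finite locally free $\cO_Y$-module $V$, and a surjection $\gamma:\Lambda\otimes\cO_Y\to V$. Its \emph{character group} $H=H_\cX$ is the sheaf of pairs $(\chi,\ell)$, where $\chi:\Lambda\to1+\cO^{\circ\circ}$ is a homomorphism, $\ell$ is a section of $V^*$, and
\[ \log\chi(\lambda)=\ell\cdot\gamma(\lambda)\quad\text{for all }\lambda. \]
As $\chi$ determines $\ell=\ell(\chi)$, we denote such a pair by $\chi$. The \emph{universal character} is the function $\kappa(\lambda,\chi)=\chi(\lambda)$ on $\Lambda\times_YH$. The sheaf of $\gamma$-locally analytic functions is
\[ \Ola=\varinjlim_{(n,U)}\cO_{U/Y}, \]
where $U$ runs over the open neighborhoods of the image of $\Lambda$ in $\Lambda/p^n\Lambda\times_YV$. The sheaves of distributions are $\Dla=(\Ola)^*$ and $\cD_{H/Y}=(\cO_{H/Y})^*$. The Fourier transforms apply a distribution to $\kappa$ in one of its two variables.

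\begin{mainThm}[{\cite[Theorem 2]{GHH}}]\label{Thm:Main}
For every character datum $\cX$ over a small v-stack $Y$, the Fourier transforms
\[ \FF^\cX:\cD_{H/Y}\to\Ola\quad\text{and}\quad\FF_\cX:\Dla\to\cO_{H/Y} \]
are isomorphisms of solid Hopf $\cO_Y$-algebras. They are functorial in $\cX$ and commute with base change in $Y$. All four sheaves are reflexive, and each transform is the dual of the other.
\end{mainThm}

Theorem \ref{Thm:Field} follows by taking global sections. We carry out this step over any v-complete Huber pair, for $V$ coming from a finite projective module (Corollary \ref{Cor:Global}). This contains \cite[Corollary 6.3.4]{GHH}, where the base is fiercely v-complete and $V$ is free.

\subsection{Functional analysis}
In \cite[\S\S2, 3, 5]{GHH}, reflexivity and the K\"unneth formulas for all four sheaves are established before the Fourier isomorphism, using flatness of Fr\'echet modules, Smith modules and trace-class maps. We reverse the order. Once both transforms have been inverted directly, reflexivity is formal, and the K\"unneth formulas for distributions follow from those for functions. Two short lemmas then suffice, one on duals (Lemma \ref{Lem:Dual}) and one on tensor products (Lemma \ref{Lem:Tensor}). We use the definitions of \cite{GHH}, but none of its results.

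\subsection{Leitfaden}
In \S\ref{Sec:FA} we list the foundational results that we quote and prove the two lemmas just mentioned. In \S\ref{Sec:Functions} we write down bases for both kinds of functions. Theorem \ref{Thm:Main} is proved in \S\ref{Sec:Fourier}, and Theorem \ref{Thm:Field} in \S\ref{Sec:Global}.

\section{Functional analysis on the v-site}\label{Sec:FA}
After fixing conventions in \S\ref{Sub:Prelim}, we compute duals of Fr\'echet sheaves in \S\ref{Sub:Duals} and solid tensor products in \S\ref{Sub:Tensor}.

\subsection{Preliminaries}\label{Sub:Prelim}
We follow the set-theoretic conventions of \cite{Diamonds} and \cite{Condensed}. All v-stacks are small and lie over $\spd\qp$. The letter $T$ denotes a profinite set, and $\Hc(Y,F)$ is the condensed module $T\mapsto F(Y\times T)$. We write $\ul M$ for the condensed module attached to a topological module $M$, and $\cotimes$ without a subscript for the completed tensor product over $\qp$. We use the following standard facts.

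\begin{enumerate}
\item[(a)] The presheaves $\cO$ and $\cO^+$ are v-sheaves. Being an open immersion is v-local. A quasi-compact map that is surjective on points is a v-cover. A finite \'etale algebra over a perfectoid Tate ring is perfectoid. See \cite[Theorem 8.7, Proposition 10.11, Lemma 12.11, Theorem 6.1]{Diamonds}.
\item[(b)] (Mittag-Leffler.) Let $(E_n)$ be an inverse sequence of $\qp$-Banach spaces whose transition maps have dense image, and let $E=\varprojlim E_n$. Then each map $E\to E_n$ has dense image, and the usual sequence $0\to E\to\prod E_n\to\prod E_n\to0$ is exact. See \cite[II, \S3.5]{Bourbaki} and \cite[$0_{\mathrm{III}}$, 13.2.4]{EGA}.
\item[(c)] (Clausen--Scholze.) Solid modules are stable under limits and colimits, and $\sotimes$ commutes with colimits \cite{Condensed}. For $(E_n)$ and $(E'_n)$ as in (b), the module $\ul E$ is solid and $\ul E\sotimes_{\ul{\qp}}\ul{E'}=\varprojlim\ul{E_n\cotimes E'_n}$. See \cite[\S3]{RJRC} or \cite[Proposition A.68]{Bosco}.
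\end{enumerate}
Fact (c) is needed only for the Hopf algebra structures.

\subsection{Banach and Fr\'echet sheaves}\label{Sub:Duals}
Let $Y$ be a \emph{quasi-compact} v-sheaf, that is, one admitting a v-cover by an affinoid perfectoid space $\spa(A,A^+)$. The ring $R=\cO(Y)$ is cut out of $A$ by equalizers of continuous maps. So it is a Banach algebra for the supremum norm, and $\cO(Y\times T)=C^0(T,R)$. In this subsection $Y'$ denotes any quasi-compact v-sheaf over $Y$, and $R'=\cO(Y')$.

For a countable set $I$, let $c_0(I,R)$ be the Banach module of families in $R$ that tend to zero. Pullback along a v-cover preserves the supremum norm, so there is a sheaf $c_0(I)$ on $Y_{\mathrm v}$ with $c_0(I)(Y')=c_0(I,R')$.

\subsubsection{}\label{sss:Continuity}
Suppose that $F(Y')$ has a metrizable topology for which restriction to the points of $T$ gives $F(Y'\times T)=C^0(T,F(Y'))$ for all $T$, and likewise for a second sheaf $F'$. Then every morphism $F\to F'$ over $Y'$ is continuous on $Y'$-sections. Indeed, taking $T=\NN\cup\{\infty\}$ shows that it preserves limits of sequences. In particular such a topology is unique.

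This applies to $c_0(I)$. It follows that a morphism $c_0(I)\to\cO_Y$ is determined by its values on the standard vectors, and that the possible values are exactly the bounded families in $R$. It also follows that an idempotent endomorphism of $c_0(I)$ is the base change of a continuous idempotent of $c_0(I,R)$. Hence a direct summand $F$ of $c_0(I)$ takes values in Banach modules, and
\begin{equation}\label{Eq:BaseChange}
F(Y')=F(Y)\cotimes_RR',\qquad F(Y'\times T)=C^0(T,F(Y')).
\end{equation}

\begin{Def}
Let $F$ be an $\cO_Y$-module. A \emph{basis} of $F$ is the image of the standard vectors under an isomorphism $c_0(I)\simeq F$. We call $F$ \emph{Banach} if it is a direct summand of some $c_0(I)$. We call $F=\varprojlim_{n}F_n$ \emph{Fr\'echet} if the $F_n$ are Banach and the maps $F_{n+1}(Y)\to F_n(Y)$ have dense image.
\end{Def}

The second formula in \eqref{Eq:BaseChange} passes to limits, so \S\ref{sss:Continuity} applies to Fr\'echet sheaves.

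\begin{Lem}\label{Lem:Dual}
Let $F=\varprojlim F_n$ be Fr\'echet. Then $F^*(Y')\to\hom_{\mathrm{cont},R}(F(Y),R')$ is bijective, and every element of $F^*(Y')$ factors through some $F_n$.
\end{Lem}
\begin{proof}
Let $S\to Y'$ be affinoid perfectoid. By (b) and \eqref{Eq:BaseChange}, the $\cO(S)$-span of $F(Y)$ is dense in each $F_n(S)$, and hence in $F(S)$. A section of $F^*$ is continuous on $F(S)$, so the map is injective.

Conversely, a continuous linear map $F(Y)\to R'$ is bounded for the seminorm pulled back from some $F_n(Y)$, and so extends to $F_n(Y)$ by density. By \eqref{Eq:BaseChange}, the extension defines a morphism $F_n\to\cO$ over $Y'$.
\end{proof}

\subsection{Solid tensor products}\label{Sub:Tensor}
The next lemma is a version of \cite[Proposition 2.4.10]{GHH}. We reduce it to $\qp$ with the bar resolution, a device also used in \cite[Lemma 2.1.5]{RCSen}.

\begin{Lem}\label{Lem:Tensor}
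Let $R$ be a Banach $\qp$-algebra. Let $M=\varprojlim M_n$ and $N=\varprojlim N_n$ be limits of sequences of Banach $R$-modules whose transition maps have dense image. If each $M_n$ is a direct summand of some $c_0(I,R)$, then
\[ \ul M\sotimes_{\ul R}\ul N\xrightarrow{\ \sim\ }\varprojlim\ul{M_n\cotimes_RN_n}. \]
\end{Lem}
\begin{proof}
Let $B_n$ be the augmented bar complex
\[ \cdots\to M_n\cotimes R\cotimes N_n\to M_n\cotimes N_n\to M_n\cotimes_RN_n\to0. \]
It has a continuous contracting homotopy when $M_n=R$, given by inserting $1$ on the left. It therefore has one when $M_n=c_0(I,\qp)\cotimes R$, and when $M_n$ is a summand of such a module. So the complexes $C^0(T,B_n)$ are exact. Their transition maps have dense image in each degree, so their inverse limit is exact by (b). By (c), this says that
\[ \ul M\sotimes_{\ul{\qp}}\ul R\sotimes_{\ul{\qp}}\ul N\to\ul M\sotimes_{\ul{\qp}}\ul N\to\varprojlim\ul{M_n\cotimes_RN_n}\to0 \]
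is exact. The cokernel of the first arrow is $\ul M\sotimes_{\ul R}\ul N$.
\end{proof}

\subsubsection{}\label{sss:SheafTensor}
For modules $F$ and $F'$ over an arbitrary v-stack $Y$, the tensor product $F\sotimes_{\cO_Y}F'$ is defined as in \cite[\S3.2]{GHH}, by sheafifying
\[ S\mapsto\bigl(\Hc(S,F)\sotimes_{\ul{\cO(S)}}\Hc(S,F')\bigr)(*). \]

\section{Sheaves of functions}\label{Sec:Functions}
Fix a character datum $\cX=(\Lambda,V,\gamma)$ over a v-stack $Y$. We choose local coordinates in \S\ref{Sub:Frames}, and give bases for functions on $\Lambda$ in \S\ref{Sub:LA} and on $H$ in \S\ref{Sub:Kummer}.

\subsection{Frames and polydiscs}\label{Sub:Frames}
A \emph{lattice} is an $\cO_Y^+$-submodule $V^+\subset V$ that contains $\gamma(\Lambda)$ and is locally spanned by a basis of $V$. The image of $\Lambda\otimes\cO_Y^+$ is a lattice. Indeed, locally $\gamma$ is a matrix whose maximal minors have no common zero. On the rational subset where a given minor is largest, its columns form a basis of $V$, and by Cramer's rule the other columns lie in their $\cO^+$-span.

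Fix any lattice $V^+$. We say that $Y$ is \emph{framed} if $Y=\spa(A,A^+)$ is affinoid perfectoid and we have chosen isomorphisms $\Lambda\simeq\ul{\zp}^h$ and $V^+\simeq(\cO_Y^+)^d$. Then $\gamma$ is a matrix over $A^+$, and $\cO(\Lambda)=C^0(\zp^h,A)$. Every v-stack is covered by framed spaces, and an affinoid perfectoid space over a framed space is framed. In the framed case we put
\[ \Sigma_n=\{0,\dots,p^n-1\}^h\subset\zp^h,\qquad I_n=\Sigma_n\times\NN^d. \]

The following lemma is well known.

\begin{Lem}\label{Lem:Disc}
Let $\BB=(\cO_Y^+)^d$, with coordinates $t_1,\dots,t_d$. For $S=\spa(A,A^+)$ in $Y_{\mathrm v}$ we have $\cO_{\BB/Y}(S)=A\langle t\rangle$. That is, the monomials $t^\alpha$ form a basis of $\cO_{\BB/Y}$.
\end{Lem}
\begin{proof}
Both sides are v-sheaves in $S$, so we may assume that $A$ contains $\qp(\mu_{p^\infty})$. By (a), the perfectoid polydisc with ring $A\langle t^{1/p^\infty}\rangle$ is a v-cover of $\BB\times_YS$. So $\cO_{\BB/Y}(S)$ is a subring of $A\langle t^{1/p^\infty}\rangle$ that contains $A\langle t\rangle$ and is fixed by $\zp(1)^d$. The ring of invariants is $A\langle t\rangle$.
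\end{proof}

\subsection{Locally analytic functions}\label{Sub:LA}
Define
\[ U_n=\{(\bar\lambda,v)\in\Lambda/p^n\Lambda\times_YV:\ v-\gamma(\lambda)\in p^nV^+\}. \]
If $Y$ is framed, then $U_n$ is the disjoint union of the polydiscs $\{\bar a\}\times(\gamma(a)+p^nV^+)$ for $a\in\Sigma_n$. Write $1_a$ for their indicator functions. By Lemma \ref{Lem:Disc}, the sheaf $\cO_{U_n/Y}$ has the basis
\begin{equation}\label{Eq:BasisE}
e^n_i=1_a\cdot\Bigl(\frac{v-\gamma(a)}{p^n}\Bigr)^{\alpha},\qquad i=(a,\alpha)\in I_n.
\end{equation}

\begin{Lem}\label{Lem:LA}
The restriction maps $\cO_{U_n/Y}\to\cO_{\Lambda/Y}$ are injective, and $\Ola=\varinjlim_n\cO_{U_n/Y}$. In particular $\Ola$ is a subsheaf of $\cO_{\Lambda/Y}$, and it commutes with base change.
\end{Lem}
\begin{proof}
For injectivity we may assume that $Y$ is framed and that the matrix $\gamma$ has a right inverse. Suppose that $f\in A\langle t_1,\dots,t_d\rangle$ vanishes on $\gamma(\zp^h)$. Then $f\circ\gamma$ is a convergent power series that vanishes on $\zp^h$, so it is zero. Substituting the right inverse, as formal power series, gives $f=0$. Apply this on each polydisc of $U_n$.

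The $U_m$ are open neighborhoods of the image of $\Lambda$. It remains to see that, over a framed space, any such neighborhood $U\subset\Lambda/p^n\Lambda\times V$ contains the image of some $U_m$. For $m\geq n$, this is the image of $\Lambda\times p^mV^+$ under $(\lambda,v)\mapsto(\bar\lambda,\gamma(\lambda)+v)$. The sets $|\Lambda\times p^mV^+|$ are quasi-compact opens of the spectral space $|\Lambda\times V^+|$. Their intersection is the zero section, which lies in the open preimage of $U$. By compactness of the constructible topology, one of them lies in that preimage.
\end{proof}

\subsection{Functions on the character group}\label{Sub:Kummer}
Recall that $\exp$ and $\log$ are inverse isomorphisms between $p^2\cO^+$ and $1+p^2\cO^+$, for every prime $p$. Let $\BB_n\subset V^*$ be the subsheaf of those $\ell$ with $\ell\cdot V^+\subset p^{2-n}\cO^+$, and define
\[ H_n=\{\chi\in H:\ \ell\in\BB_n,\ \text{and}\ \chi(\lambda)=\exp(\ell\cdot\gamma(\lambda))\text{ for all }\lambda\in p^n\Lambda\}. \]
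Clearly $H_n\subset H_{n+1}$. For a section $\lambda$ of $\Lambda$, write $z^\lambda$ for the function $\kappa(\lambda,-)$ on $H$. If $Y$ is framed, then $\ell=(\ell_1,\dots,\ell_d)$ is a tuple of functions on $H$, and $\BB_n$ is the unit polydisc in the coordinates $p^{n-2}\ell$.

\begin{Prop}\label{Prop:Kummer}
We have $H=\bigcup_nH_n$. If $Y$ is framed, then
\[ \cO_{H_n/Y}=\bigoplus_{a\in\Sigma_n}z^a\cdot\cO_{\BB_n/Y}, \]
so that $\cO_{H_n/Y}$ has the basis
\begin{equation}\label{Eq:BasisW}
w^n_i=z^a\,(p^{n-2}\ell)^\alpha,\qquad i=(a,\alpha)\in I_n.
\end{equation}
In this case $\cO_{H/Y}=\varprojlim\cO_{H_n/Y}$ is Fr\'echet, and the $z^\lambda\ell^\alpha$ with $\lambda\in\zp^h$ and $\alpha\in\NN^d$ span a dense submodule of $\cO(H)$.
\end{Prop}
\begin{proof}
We may assume that $Y$ is framed. Let $\lambda_1,\dots,\lambda_h$ be the basis of $\Lambda$, and let $\spa(B,B^+)\to Y$ be affinoid perfectoid. A character over $B$ is a continuous homomorphism $\zp^h\to1+B^{\circ\circ}$. Giving it amounts to giving arbitrary elements $z_k=\chi(\lambda_k)$ of $1+B^{\circ\circ}$. By continuity, a point of $H$ lies in $H_n$ if and only if $\ell\in\BB_n$ and
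\begin{equation}\label{Eq:Kummer}
z_k^{p^n}=u_k,\quad\text{where }u_k=\exp(p^n\ell\cdot\gamma(\lambda_k)),\qquad k=1,\dots,h.
\end{equation}
Since $z_k^{p^n}\to1$, for large $n$ we have $\ell\in\BB_n$ and $z_k^{p^n}\in1+p^2B^+$. Then \eqref{Eq:Kummer} holds, because both sides have the same logarithm. Thus $H=\bigcup H_n$.

Conversely, let $\ell\in\BB_n(B)$, and let $(z_k)$ be any solution of \eqref{Eq:Kummer} in $B$. Then $z_k$ is integral over $B^+$, so it lies in $B^+$, and $(z_k-1)^{p^n}\equiv u_k-1\equiv0\bmod pB^+$. Hence $z_k\in1+B^{\circ\circ}$, and $\log z_k=p^{-n}\log u_k=\ell\cdot\gamma(\lambda_k)$. So $(z_k)$ is a point of $H_n$.

The fiber of $H_n\to\BB_n$ over $\ell$ is therefore represented by the algebra
\[ B[z_1,\dots,z_h]/(z_k^{p^n}-u_k)_k. \]
This algebra is finite \'etale over $B$, hence perfectoid, and it is free on the $z^a$ with $a\in\Sigma_n$. So $\cO_{H_n/\BB_n}$ is free on the $z^a$. Pushing forward to $Y$ and applying Lemma \ref{Lem:Disc} gives the basis \eqref{Eq:BasisW}. The last assertion of the proposition holds because each $w^n_i$ is a function on all of $H$.
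\end{proof}

\section{The Fourier transform}\label{Sec:Fourier}
In \S\ref{Sub:Kappa} we expand the universal character in our bases and deduce that the Fourier transforms are injective. We invert them in \S\ref{Sub:Inverse}, and treat the Hopf algebra structures in \S\ref{Sub:Hopf}.

\subsection{The universal character}\label{Sub:Kappa}
Suppose that $Y$ is framed. For $a\in\Sigma_n$ and $\lambda\in a+p^n\zp^h$, the definition of $H_n$ gives
\begin{equation}\label{Eq:Exp}
z^\lambda=z^a\exp(\ell\cdot\gamma(\lambda-a))=\sum_{\beta\in\NN^d}\frac{\gamma(\lambda-a)^\beta}{\beta!}\,z^a\ell^\beta\qquad\text{on }H_n.
\end{equation}
In terms of the bases \eqref{Eq:BasisE} and \eqref{Eq:BasisW}, this reads
\begin{equation}\label{Eq:Diagonal}
\kappa(\lambda,\chi)=\sum_{i\in I_n}q_i\,e^n_i(\lambda)\,w^n_i(\chi)\quad\text{on }\Lambda\times_YH_n,\qquad q_{(a,\alpha)}=\frac{p^{2|\alpha|}}{\alpha!}.
\end{equation}
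The rational numbers $q_i$ are nonzero and tend to zero $p$-adically. So the series converges in $\cO(H_n)$ for fixed $\lambda$, and in $\cO(U_n)$ for fixed $\chi$. In particular, every point $\chi$ of $H$ is a section of $\Ola$.

\subsubsection{}\label{sss:Definition}
Now let $Y$ be arbitrary, and let $\mu$ and $\delta$ be sections of $\Dla$ and $\cD_{H/Y}$. A function on a v-sheaf is a compatible collection of values at its affinoid perfectoid points. We can therefore define sections of $\cO_{H/Y}$ and $\cO_{\Lambda/Y}$ by
\[ \FF_\cX(\mu)(\chi)=\mu(\chi),\qquad\FF^\cX(\delta)(\lambda)=\delta(z^\lambda). \]
These are the transforms of \cite[\S6.2]{GHH}. They commute with base change by construction. They are natural in $\cX$, because a morphism $\phi:\cX\to\cX'$ satisfies $\kappa(\lambda,\chi'\circ\phi)=\kappa'(\phi(\lambda),\chi')$.

\begin{Lem}\label{Lem:Injective}
The map $\FF^\cX$ takes values in $\Ola$. Both transforms are injective, and
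\begin{equation}\label{Eq:Adjoint}
\delta(\FF_\cX(\mu))=\mu(\FF^\cX(\delta)).
\end{equation}
\end{Lem}
\begin{proof}
We may assume that $Y$ is framed and that $\mu$ and $\delta$ are global sections. By Proposition \ref{Prop:Kummer} and Lemma \ref{Lem:Dual}, $\delta$ factors through $\cO_{H_n/Y}$ for all large $n$. For such $n$, the families $\mu(e^n_i)$ and $\delta(w^n_i)$ are bounded, and we may apply $\mu$ or $\delta$ to \eqref{Eq:Diagonal} term by term (\S\ref{sss:Continuity}). We obtain
\[ \FF_\cX(\mu)|_{H_n}=\sum_{i\in I_n}q_i\,\mu(e^n_i)\,w^n_i,\qquad\FF^\cX(\delta)=\sum_{i\in I_n}q_i\,\delta(w^n_i)\,e^n_i. \]
The second formula shows that $\FF^\cX(\delta)\in\cO(U_n)$. If $\FF_\cX(\mu)=0$, then $\mu$ kills a basis of $\cO_{U_n/Y}$ for all large $n$, so $\mu=0$. If $\FF^\cX(\delta)=0$, then $\delta$ kills a basis of $\cO_{H_n/Y}$, so $\delta=0$. Finally, both sides of \eqref{Eq:Adjoint} equal $\sum_iq_i\,\mu(e^n_i)\,\delta(w^n_i)$.
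\end{proof}

\subsection{Inverting the Fourier transforms}\label{Sub:Inverse}
Let $Y=\spa(A,A^+)$ be framed. The derivations $\partial_j=\partial/\partial v_j$ act compatibly on the rings $\cO(U_m)$, and so on their union $\Ola(Y)$.

\begin{Prop}\label{Prop:Pairing}
There is a unique $A$-bilinear pairing $\langle-,-\rangle:\cO(H)\times\Ola(Y)\to A$ that is continuous in the first variable and satisfies
\begin{equation}\label{Eq:Pairing}
\langle z^\lambda\ell^\alpha,f\rangle=(\partial^\alpha f)(\lambda)\qquad\text{for all }\lambda\in\zp^h,\ \alpha\in\NN^d.
\end{equation}
It commutes with pullback to affinoid perfectoid spaces over $Y$.
\end{Prop}
\begin{proof}
The $z^\lambda\ell^\alpha$ span a dense submodule. So uniqueness, linearity in $f$ and compatibility with pullback all follow from \eqref{Eq:Pairing}, and it suffices to construct $\langle-,f\rangle$ for a given $f\in\cO(U_m)$.

Put $n=m+2$. The operators $p^m\partial_j$ have norm at most $1$ on $\cO(U_m)$, so the elements $p^{m|\alpha|}(\partial^\alpha f)(a)$, for $(a,\alpha)\in I_n$, form a bounded family. There is thus a continuous linear form $\langle-,f\rangle$ on $\cO(H_n)$ that takes these values on the basis $w^n_{(a,\alpha)}=p^{m|\alpha|}z^a\ell^\alpha$. It satisfies \eqref{Eq:Pairing} for $\lambda\in\Sigma_n$. For $\lambda\in a+p^n\zp^h$ with $a\in\Sigma_n$, equation \eqref{Eq:Exp} gives
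\[ \langle z^\lambda\ell^\alpha,f\rangle=\sum_\beta\frac{\gamma(\lambda-a)^\beta}{\beta!}\,(\partial^{\alpha+\beta}f)(a)=(\partial^\alpha f)(\lambda). \]
The last equality is Taylor's formula on the polydisc of $U_m$ that contains both $a$ and $\lambda$. Now restrict $\langle-,f\rangle$ to $\cO(H)$.
\end{proof}

\begin{Thm}\label{Thm:Iso}
Over any v-stack $Y$, the maps $\FF^\cX$ and $\FF_\cX$ are isomorphisms of $\cO_Y$-modules. Their sources and targets are reflexive, and each map is the dual of the other.
\end{Thm}
\begin{proof}
The maps are injective by Lemma \ref{Lem:Injective}. For surjectivity, let $Y$ be framed, and take $f\in\Ola(Y)$ and $g\in\cO(H)$. Proposition \ref{Prop:Pairing} gives sections $\langle-,f\rangle$ of $\cD_{H/Y}$ and $\langle g,-\rangle$ of $\Dla$. The transform of the first is $f$, since $\langle z^\lambda,f\rangle=f(\lambda)$.

To see that the transform of the second is $g$, we must show that $\langle g,\chi\rangle=g(\chi)$ for every affinoid perfectoid point $\chi$ of $H$. Both sides are continuous and linear in $g$, so we may take $g=z^\lambda\ell^\alpha$. For large $n$, the function $\chi$ equals $\chi(a)\exp(\ell(\chi)\cdot(v-\gamma(a)))$ on the polydisc of $U_n$ indexed by $a$. Hence $\partial^\alpha\chi=\ell(\chi)^\alpha\chi$, and
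\[ \langle z^\lambda\ell^\alpha,\chi\rangle=\ell(\chi)^\alpha\chi(\lambda)=g(\chi). \]

So both transforms are isomorphisms. By \eqref{Eq:Adjoint}, the dual of $\FF_\cX$ is the composite of $\FF^\cX$ with the canonical map $\Ola\to(\Ola)^{**}$. That map is therefore an isomorphism. The same argument applies to $\cO_{H/Y}$, with the two transforms exchanged.
\end{proof}

\begin{Rem}
The equivariance for $\operatorname{Sym}^\bullet V$ and $\operatorname{Sym}^\bullet V^*$ of \cite[\S6.4]{GHH} amounts to the identities
\[ \langle\ell_jg,f\rangle=\langle g,\partial_jf\rangle,\qquad\langle\partial g/\partial\ell_j,f\rangle=\langle g,v_jf\rangle. \]
It is enough to check them for $g=z^\lambda\ell^\alpha$. The first is then \eqref{Eq:Pairing}. The second is the Leibniz rule, because $\partial z^\lambda/\partial\ell_j=\gamma(\lambda)_jz^\lambda$.
\end{Rem}

\subsection{The Hopf algebra structures}\label{Sub:Hopf}
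Let $E(\cX)$ stand for either $\cO_{H/Y}$ or $\Ola$. For two character data, multiplication of functions gives an external product $\boxtimes:E(\cX)\times E(\cX')\to E(\cX\oplus\cX')$.

\begin{Def}
A character datum over a quasi-compact v-sheaf $Y$ is \emph{good} if, for some lattice, the sheaves $\cO_{U_n/Y}$ and $\cO_{H_n/Y}$ are Banach and the maps $\cO(H_{n+1})\to\cO(H_n)$ have dense image.
\end{Def}

By \S\ref{Sec:Functions}, a character datum over a framed space is good.

\begin{Prop}\label{Prop:Kunneth}
Let $\cX$ and $\cX'$ be good, and put $R=\cO(Y)$. Then $\Hc(Y,E(\cX))$ is solid, and $\boxtimes$ induces an isomorphism
\begin{equation}\label{Eq:Kunneth}
\Hc(Y,E(\cX))\sotimes_{\ul R}\Hc(Y,E(\cX'))\xrightarrow{\ \sim\ }\Hc(Y,E(\cX\oplus\cX')).
\end{equation}
\end{Prop}
\begin{proof}
The sheaves $U_n$ and $H_n$ are quasi-compact, being finite \'etale over polydiscs v-locally on $Y$. By Proposition \ref{Prop:Kummer}, Lemma \ref{Lem:LA} and the quasi-compactness of $Y\times T$, we have
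\begin{equation}\label{Eq:Sections}
\Hc(Y,\cO_{H/Y})=\varprojlim\ul{\cO(H_n)},\qquad\Hc(Y,\Ola)=\varinjlim\ul{\cO(U_n)}.
\end{equation}
These modules are solid. For $\cX\oplus\cX'$ with the direct sum of the lattices, the corresponding spaces are $H_n\times_YH'_n$ and $U_n\times_YU'_n$. Taking $Y'=H'_n$ and $Y'=U'_n$ in \eqref{Eq:BaseChange} gives
\[ \cO(H_n\times_YH'_n)=\cO(H_n)\cotimes_R\cO(H'_n),\qquad\cO(U_n\times_YU'_n)=\cO(U_n)\cotimes_R\cO(U'_n). \]
For $\cO_{H/Y}$, the claim is now Lemma \ref{Lem:Tensor}. For $\Ola$, apply that lemma to constant sequences and pass to the colimit over $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
In view of \S\ref{sss:Definition} and Theorem \ref{Thm:Iso}, only the Hopf algebra structures remain. The objects of $Y_{\mathrm v}$ that can be framed for both $\cX$ and $\cX'$ form a covering sieve, and Proposition \ref{Prop:Kunneth} applies to each of them. By descent $\Hc(S,E(\cX))$ is solid for every $S\in Y_{\mathrm v}$, and by \S\ref{sss:SheafTensor} we get K\"unneth isomorphisms
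\[ E(\cX)\sotimes_{\cO_Y}E(\cX')\xrightarrow{\ \sim\ }E(\cX\oplus\cX'). \]
Sections $\nu$ of $E(\cX)^*$ and $\nu'$ of $E(\cX')^*$ therefore define a section $\nu\boxtimes\nu'$ of $E(\cX\oplus\cX')^*$, with $(\nu\boxtimes\nu')(f\boxtimes f')=\nu(f)\nu'(f')$. The universal character of $\cX\oplus\cX'$ is the product of those of $\cX$ and $\cX'$. So both transforms satisfy
\begin{equation}\label{Eq:Monoidal}
\FF(\nu\boxtimes\nu')=\FF(\nu)\boxtimes\FF(\nu').
\end{equation}
By Theorem \ref{Thm:Iso}, this identifies the K\"unneth map for each kind of distribution with the K\"unneth map for the other kind of function. Hence all four functors of $\cX$ are solid and take direct sums to solid tensor products.

Character data form an additive category. So $\cX$ is a commutative and cocommutative Hopf object for $\oplus$, through the diagonal, the sum, the maps to and from $0$, and $-1$. Applying the four functors makes their values solid Hopf algebras. These are the structures of \cite[\S5]{GHH}: on functions we get the pointwise product and the coproduct induced by the group law, and on distributions we get their transposes. The Fourier transforms are natural in $\cX$, satisfy \eqref{Eq:Monoidal}, and are the identity of $\cO_Y$ for $\cX=0$. They are therefore morphisms of Hopf algebras.
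\end{proof}

\section{Global sections}\label{Sec:Global}
In \S\ref{Sub:Affinoid} we pass from sheaves to condensed modules over an affinoid base, and in \S\ref{Sub:OverField} we specialize to a field.

\subsection{Affinoid bases}\label{Sub:Affinoid}
Let $(R,R^+)$ be a complete Huber pair over $(\qp,\zp)$, and let $Y=\spd(R,R^+)$. Assume that $R\to\cO(Y)$ is bijective, as it is by definition for v-complete pairs. By the open mapping theorem, this map is then a homeomorphism.

\begin{Cor}\label{Cor:Global}
Let $\cX$ be a character datum over $Y$ with $V=P\otimes_R\cO_Y$, where $P$ is a finite projective $R$-module. Then $\Hc(Y,\cD_{H/Y})$ and $\Hc(Y,\Dla)$ are the condensed $\ul R$-linear duals of $\Hc(Y,\cO_{H/Y})$ and $\Hc(Y,\Ola)$. The Fourier transforms
\[ \Hc(Y,\cD_{H/Y})\to\Hc(Y,\Ola),\qquad\Hc(Y,\Dla)\to\Hc(Y,\cO_{H/Y}) \]
are mutually dual isomorphisms of solid Hopf $\ul R$-algebras, functorial in $\cX$.
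\end{Cor}

We need one lemma. The idea of moving the centers of the polydiscs to a finite \'etale cover is taken from \cite[\S5.2]{GHH}.

\begin{Lem}\label{Lem:Good}
If $V$ is free, then $\cX$ is good.
\end{Lem}
\begin{proof}
After splitting $R$ into a finite product, we may assume that $\Lambda$ has constant rank. There is a filtered system of faithfully flat finite \'etale $R$-algebras $R_j$ whose uniformly completed colimit $R_\infty$ is perfectoid, and the finite \'etale covers of $Y$ come from finite \'etale $R$-algebras; see \cite[Lemmas 15.3 and 15.6]{Diamonds}. Enlarging the system by the covers that trivialize $\Lambda/p^m\Lambda$, we may assume that $\Lambda$ has a basis over the resulting v-cover $Y_\infty=\spa(R_\infty,R^+_\infty)$ of $Y$. Rescale the basis of $V$ so that $V^+=(\cO_Y^+)^d$ contains $\gamma(\Lambda)$. Then $Y_\infty$ is framed.

Fix $n$. Choose $R'=R_j$ so large that the basis of $\Lambda/p^{n+1}\Lambda$ is defined over the corresponding cover $Y'$ of $Y$, and that for each $a\in\Sigma_n$ there is $v_a\in(R')^d$ with
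\[ v_a-\gamma(a)\in p^{n+1}(R_\infty^+)^d. \]
Over $Y'$, the space $U_n$ is the disjoint union of the polydiscs $\{\bar a\}\times(v_a+p^nV^+)$. So $\cO_{U_n/Y}$ has a basis over $Y'$. Next, define a function on $H_{n+1}\times_YY'$ by
\[ y_a=z^\lambda\exp(\ell\cdot(v_a-\gamma(\lambda))), \]
where $\lambda$ is a local lift of $\bar a\in\Lambda/p^{n+1}\Lambda$. By the definition of $H_{n+1}$, it does not depend on the lift. Over $Y_\infty$, it is the product of $z^a$ and a unit on $\BB_n$. By Proposition \ref{Prop:Kummer} and descent, $\cO_{H_n/Y}=\bigoplus_ay_a\cdot\cO_{\BB_n/Y}$ over $Y'$. So over $Y'$ the sheaf $\cO_{H_n/Y}$ has the basis $y_a(p^{n-2}\ell)^\alpha$, whose members extend to $H_{n+1}$.

It remains to descend to $Y$. By (a), for $S\in Y_{\mathrm v}$ the space $S\times_YY'$ is affinoid perfectoid with ring $R'\otimes_R\cO(S)$. So if $F$ is of the form $\cO_{X/Y}$ or $c_0(I)$, the pushforward of $F|_{Y'}$ to $Y$ is $R'\otimes_RF$. Hence for $F=\cO_{U_n/Y}$ and $F=\cO_{H_n/Y}$ we have
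\[ R'\otimes_RF\simeq R'\otimes_Rc_0(I_n). \]
As an $R$-module, $R'$ is finite projective and has $R$ as a direct summand. Thus $F$ is Banach. Finally, $R'\otimes_R\cO(H_{n+1})\to R'\otimes_R\cO(H_n)$ has dense image, since its image contains a basis. Applying an $R$-linear retraction $R'\to R$ shows that $\cO(H_{n+1})\to\cO(H_n)$ has dense image.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:Global}]
Let $E$ be as in \S\ref{Sub:Hopf}. We claim that, for character data as in the corollary, the K\"unneth map \eqref{Eq:Kunneth} and the evaluation map
\begin{equation}\label{Eq:Evaluation}
\Hc(Y,E(\cX)^*)\to\sHom_{\ul R}(\Hc(Y,E(\cX)),\ul R)
\end{equation}
are isomorphisms. Choose $P'$ with $P\oplus P'=R^N$. The projection to $P'$ defines a character datum $(\ul{\zp}^N,P'\otimes_R\cO_Y,\mathrm{pr})$, whose direct sum with $\cX$ has a free vector bundle. Our maps are natural, and a retract of an isomorphism is an isomorphism. So we may assume that the vector bundles are free, and then the data are good by Lemma \ref{Lem:Good}. Proposition \ref{Prop:Kunneth} now gives the claim for \eqref{Eq:Kunneth}.

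For \eqref{Eq:Evaluation}, let $F$ be any Fr\'echet sheaf on $Y$. Then
\[ F^*(Y\times T)=\hom_{\mathrm{cont},R}(F(Y),C^0(T,R))=\sHom_{\ul R}(\ul{F(Y)},\ul R)(T). \]
The first equality is Lemma \ref{Lem:Dual}. The second holds because $M\mapsto\ul M$ is fully faithful on metrizable spaces \cite[Proposition 1.7]{Condensed}. This proves the claim for $\cO_{H/Y}$ and for each $\cO_{U_n/Y}$. The case of $\Ola$ follows from \eqref{Eq:Sections}, since duals turn colimits into limits.

By Theorem \ref{Thm:Iso}, the Fourier transforms are isomorphisms on $\Hc(Y,-)$. Through \eqref{Eq:Monoidal} they carry \eqref{Eq:Kunneth} to K\"unneth isomorphisms for distributions. So the last paragraph of the proof of Theorem \ref{Thm:Main} applies to the four functors $\Hc(Y,-)$, and shows that the transforms are isomorphisms of solid Hopf $\ul R$-algebras. They are mutually dual by \eqref{Eq:Adjoint} and \eqref{Eq:Evaluation}, as in the proof of Theorem \ref{Thm:Iso}.
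\end{proof}

\subsection{The case of a field}\label{Sub:OverField}
We return to the notation of the introduction.

\begin{proof}[Proof of Theorem \ref{Thm:Field}]
The map $\spd C\to Y=\spd K$ is a $\ul G$-torsor. So $\cO(Y)=C^G$, which equals $K$ by the Ax--Sen--Tate theorem \cite{Ax}. The triple $(\Lambda,V,\gamma)$ descends to a character datum over $Y$ with free vector bundle. By Lemma \ref{Lem:LA} and the compactness of $\Lambda$, the sections of $\Ola$ over $\spd C\times T$ are the $\gamma$-locally analytic functions $\Lambda\to C^0(T,C)$. Taking $G$-invariants gives $\Hc(Y,\Ola)=\cO^{\gla}(\Lambda)$. By definition $\Hc(Y,\cO_{H/Y})=\cO(H)$. The theorem is therefore a case of Corollary \ref{Cor:Global}.
\end{proof}

\end{document}
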